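\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\sfC}{{\mathsf{C}}}
\newcommand{\sfQ}{{\mathsf{Q}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bZ}{{\mathbf{Z}}}

\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Syl}{\operatorname{Syl}}

\let\al=\alpha
\let\be=\beta
\let\la=\lambda
\let\vhi=\varphi
\let\si=\sigma

\def\cent#1#2{{\mathbf C}_{#1}(#2)}
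\def\oh#1#2{{\mathbf O}_{#1}(#2)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Solvable semi-rational groups]{The prime divisors and the Sylow
  subgroups\\ of solvable semi-rational groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite groups whose conjugacy classes have fields of values of degree
at most two. We show that the order of a solvable semi-rational group is not
divisible by $17$, thus settling the case left open by Chillag and Dolfi. We
also answer two questions on cut groups in the negative: a Sylow $3$-subgroup
of a cut group need not be cut, and for $p=5,7$ the largest normal $p$-subgroup
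of a solvable cut group need not have exponent dividing~$p$.
\end{abstract}

\keywords{semi-rational groups, cut groups, Sylow subgroups, $p$-rationality of
  characters, semi-inertia subgroups}

\subjclass[2020]{20C15, 20D10, 20D20, 16U60}


\maketitle

\section{Introduction}

For $g$ an element of order $m$ of a finite group $G$, let $I(g)$ denote the
subgroup of $(\ZZ/m\ZZ)^\times$ formed by those $j$ for which $g^j$ is conjugate
to $g$. Its index is the degree of the field generated by the character values
at $g$. The group $G$ is \emph{rational} if this index is always~$1$, and
\emph{semi-rational} if it is always at most~$2$. In between lie the \emph{cut}
(or \emph{inverse semi-rational}) groups, for which $I(g)$ and $-1$ always
generate $(\ZZ/m\ZZ)^\times$. It is known that $G$ is cut if and only if
$\ZZ G$ has finitely many central units, and also if and only if the field of
values $\QQ(\chi)$ is $\QQ$ or imaginary quadratic for every $\chi\in\Irr(G)$
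(see \cite{Bac19}). We write $\QQ_n$ for the $n$th cyclotomic field.

Gow \cite{Gow76} proved that only the primes $2$, $3$ and $5$ can divide the
order of a solvable rational group. This has recently been extended to the
abelian composition factors of all rational groups by Guo, Liu and Xiong
\cite{GLX26}. In \cite[Thm~2]{CD10}, Chillag and Dolfi showed that the prime
divisors of the order of a solvable semi-rational group lie in
$\{2,3,5,7,13,17\}$. The first five of these do occur, as the Frobenius groups
of orders $10$, $21$ and $78$ show. The last one was left undecided:

\begin{que}[Chillag--Dolfi]   \label{que:17}
 Is there a solvable semi-rational group of order divisible by $17$?
\end{que}

Our first main result answers this question.

\begin{thmA}
 The order of a solvable semi-rational group is not divisible by $17$. Hence
 the primes that divide the order of some solvable semi-rational group are
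 exactly $2$, $3$, $5$, $7$ and $13$.
\end{thmA}

The closest earlier results are those of B\"achle \cite[Thm~1.2]{Bac18}, who
showed that the list for solvable cut groups is $2,3,5,7$, and of Tent
\cite{Ten12}, who obtained the list $2,3,5,7,13$ for solvable groups with
$[\QQ(\chi):\QQ]\le2$ for all $\chi\in\Irr(G)$. Tent's theorem does not apply
here, since the characters of a semi-rational group may have larger fields of
values.

\smallskip

We next turn to the structure of Sylow subgroups. It was conjectured for a long
time that Sylow $2$-subgroups of rational groups are rational, until Isaacs and
Navarro \cite{IN12} found counterexamples. The analogous problem for cut groups
was raised in \cite{BCJM21}, see also \cite[Question~2]{Bac19}:

\begin{que}[B\"achle--Caicedo--Jespers--Maheshwary]   \label{que:Syl3}
 Is a Sylow $3$-subgroup $P$ of a cut group $G$ again a cut group?
\end{que}

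The answer is known to be positive for solvable groups of $3$-length one and
for Frobenius groups \cite{BCJM21}, for groups of odd order \cite{Gri20}, and
for quasi-simple and almost simple groups (see \cite{Bac19}). Moreover, $P/P'$
is always cut by a result of Navarro and Tiep \cite[Cor.~D]{NT19}. In general,
however, the answer is negative.

\begin{thmB}
 There is a solvable cut group $G$ of order $2^2\cdot3^{17}$, with
 $G/\oh3G\cong\fA_4$, whose Sylow $3$-subgroups have an irreducible character
 with field of values $\QQ_9$. In particular, they are not cut.
\end{thmB}

Finally, Heged\H us \cite{Heg05} proved that a solvable rational group has a
normal elementary abelian Sylow $5$-subgroup. In view of this, B\"achle
\cite[Question~3]{Bac19} asked whether $\oh pG$ has exponent dividing $p$
whenever $G$ is a solvable cut group and $p\in\{5,7\}$. This fails for both
primes.

\begin{thmC}
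 For $p\in\{5,7\}$ there is a supersolvable cut group $G$ such that $\oh pG$
 has exponent $p^2$.
\end{thmC}

Our starting point is the treatment of the $p$-rationality gap by Malle,
Mart\'inez and Vallejo \cite[Thm~5.5]{MMV24}. Using the semi-inertia subgroups
of \cite{NTe10}, they split the $p$-rationality of the characters of a coprime
extension $V\rtimes H$ into two conditions on the module $V$. First, every
vector has to be conjugate to its non-zero multiples. Second, the conjugating
elements have to fix the classes of its stabiliser. The first condition is the
eigenvector property of Gow \cite{Gow76} and Farias e Soares \cite{Far86}.

We use versions of both conditions. For Theorem~A, they allow us to find a
vector that can only be conjugated to its double by elements which are not
semi-rational. For Theorems~B and~C we drop the coprimality, and construct
modules in which both conditions hold. In the module used for Theorem~B, the
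first condition fails upon restriction to a Sylow subgroup. Neither the
classification of finite simple groups nor computer calculations are needed.
\medskip

The paper is arranged as follows. Section~\ref{sec:prelim} contains the
versions of the two conditions that we require. In Section~\ref{sec:linear} we
prove a result on eigenspaces of solvable linear groups over $\FF_{17}$, from
which Theorem~A is deduced in Section~\ref{sec:17}. Theorems~B and~C are proved
in Section~\ref{sec:cut}, by constructions that work for all odd primes.

\section{On rationality in split extensions}   \label{sec:prelim}

All groups are finite and act on the left. For an odd prime $p$, let
$\si\in\Gal(\QQ^\ab/\QQ)$ be the automorphism that fixes the $p'$-roots of unity
and raises the $p$-power roots of unity to the power $1+p$. If $a\ge1$ and
$p\nmid m$, then $\si$ restricts to a generator of the $p$-group
$\Gal(\QQ_{p^am}/\QQ_{pm})$.

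Our first statement adapts the proof of \cite[Thm~5.5]{MMV24} to extensions
that need not be coprime.

\begin{prop}   \label{prop:criterion}
 Let $G=V\rtimes H$ with $V$ abelian, let $\la\in\Irr(V)$ and
 $\tau\in\Gal(\QQ^\ab/\QQ)$. Let $\hat\la$ be the extension of $\la$ to
 $VH_\la$ that is trivial on the stabiliser $H_\la$.
 \begin{enumerate}[\rm(a)]
  \item The irreducible character $\hat\la^G$ is fixed by $\tau$ if and only if
   $\la^\tau={}^h\la$ for some $h\in H$.
  \item Suppose that $\la^\tau={}^h\la$ with $h\in H$. Then $\tau$ fixes all of
   $\Irr(G|\la)$ if and only if $\be^\tau={}^h\be$ for all
   $\be\in\Irr(H_\la)$. In particular, this holds if $h$ centralises $H_\la$
   and $\tau$ fixes all of $\Irr(H_\la)$.
 \end{enumerate}
\end{prop}

\begin{proof}
By the Clifford and Gallagher correspondences
\cite[Thm~6.11 and Cor.~6.17]{Isa76}, the map
$\be\mapsto\chi_{\la,\be}:=(\hat\la\be)^G$ is a bijection from $\Irr(H_\la)$
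onto $\Irr(G|\la)$. Note that $\la$ and $\la^\tau$ have the same stabiliser,
and that
$$(\chi_{\la,\be})^\tau=\chi_{\la^\tau,\be^\tau}\qquad\text{and}\qquad
  \chi_{\la,\be}=\chi_{{}^h\la,{}^h\be}\quad\text{for all }h\in H.$$
If $\tau$ fixes $\chi_{\la,\be}$, then $\la^\tau$ is $H$-conjugate to $\la$ by
Clifford's theorem. If $\la^\tau={}^h\la$, then the bijection for $\la^\tau$
shows that $\tau$ fixes $\chi_{\la,\be}$ exactly when $\be^\tau={}^h\be$. Both
parts follow.
\end{proof}

For semi-rational groups we need the corresponding statement on conjugacy
classes.

\begin{lem}   \label{lem:semirational}
 Let $p$ be an odd prime, $H$ a $p'$-group and $V$ an $\FF_pH$-module such that
 $G=V\rtimes H$ is semi-rational. Let $0\ne v\in V$.
 \begin{enumerate}[\rm(a)]
  \item For every square $\nu\in\FF_p^\times$ there is $h\in H$ with
   $hv=\nu v$.
  \item If no element of $H$ multiplies $v$ by a non-square, then $\cent Hv$ is
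   a rational group.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds since $I(v)$ has index at most $2$ in $\FF_p^\times$. For (b) we
write $V$ multiplicatively. Let $g\in\cent Hv$ have order $m$. If $j\in I(vg)$,
then $v^j$ is conjugate to $v$, so $j$ is a square modulo $p$. As $I(vg)$ has
index at most $2$, it consists of all units modulo $pm$ that are squares
modulo~$p$. Thus $vg$ is conjugate to $vg^j$ for all $j$ prime to $m$. A
conjugating element lies in $\cent Gv=V\rtimes\cent Hv$ and sends $g$ to $g^j$.
Its image in $\cent Hv$ does so as well.
\end{proof}

\begin{lem}   \label{lem:closure}
 Let $p$ be an odd prime, and suppose that $\si$ fixes all of $\Irr(G)$. Then
 $\si$ fixes all irreducible characters of
 \begin{enumerate}[\rm(a)]
  \item every normal subgroup $N$ of $G$ of index prime to $p$, and
  \item the wreath product $G\wr\sfC_p$.
 \end{enumerate}
\end{lem}

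\begin{proof}
For (a) we argue as in \cite[Lemma~2.3]{MMV24}. The $G$-orbit of
$\theta\in\Irr(N)$ has length prime to $p$, and $\si$ induces on it a
permutation of $p$-power order. So $\si$ fixes one of its members, and hence
all of them.

An irreducible character of $G\wr\sfC_p$ is either induced from the base group,
or it is the product of a linear character of $\sfC_p$ with the character
tensor induced from some $\theta\in\Irr(G)$. The values of the latter are
products of values of $\theta$. This proves~(b).
\end{proof}

\section{On solvable linear groups in characteristic 17}   \label{sec:linear}

In this section and the next one, $\FF=\FF_{17}$ and $\zeta=2\in\FF$. The group
$Z=\langle\zeta\rangle$ of non-zero squares has order $8$, and we view it as a
group of scalars on any $\FF$-vector space. In the Galois group over $\QQ$ of
the field generated by the $17'$-roots of unity, let $\cT$ be the subgroup
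generated by all squares and by the automorphism $\xi\mapsto\xi^{17}$.

Let $W$ be an $\FF$-vector space of dimension $n\ge1$ and let $X\le\GL(W)$ be a
$17'$-group. Its Brauer character $\vhi$ is an ordinary character of $X$, which
is fixed by $\xi\mapsto\xi^{17}$. If $\vhi$ is $\cT$-invariant, then for every
$2$-element $g\in X$,
\begin{equation}   \label{eq:nine}
 \text{the multiset of eigenvalues of $g$ is stable under $\nu\mapsto\nu^9$.}
\end{equation}
We call a subspace of $W$ \emph{small} if its dimension is at most $n/2$. A
non-zero vector is \emph{generic} if it lies in no small eigenspace of a
$2$-element of $X$. Our goal here is to show that generic vectors exist under a
weak primitivity assumption, with a single exception.

\begin{prop}   \label{prop:generic}
 Let $Z\le X\le\GL(W)$, where $X$ is a solvable $17'$-group whose Brauer
 character $\vhi$ is $\cT$-invariant. Assume that $\cT$ is transitive on the
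 irreducible constituents of $\vhi_N$ for every abelian normal subgroup $N$ of
 $X$. Then $W$ contains a generic vector, unless $n=2$ and $X/Z\cong\fS_4$.
\end{prop}

\begin{proof}
Suppose that there is no generic vector, and write $\bar X=X/Z$. The
eigenspaces of $g\in X$ only depend on the cyclic subgroup
$\langle gZ\rangle$, so we may speak of the eigenspaces of elements and of
cyclic subgroups of $\bar X$. We proceed in several steps.
\medskip

\noindent
\textit{Step 1: We have $17^{n/2}<2|\bar X|$.}

By convexity, $17^d-1\le\frac{2d}{n}(17^{n/2}-1)$ for $0\le d\le n/2$. So the
small eigenspaces of one element contain at most $2(17^{n/2}-1)$ non-zero
vectors. Hence $17^n-1\le2|\bar X|(17^{n/2}-1)$, which gives the claim.
\medskip

\noindent
\textit{Step 2: There are normal subgroups $Z\le U\le A\le C$ of $X$ and
positive integers $e,f$ with $ef\mid n$ such that
$$|X:C|\le f,\qquad |U:Z|\le f^2,\qquad |A:U|=e^2,$$
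and $S:=C/A$ acts faithfully and completely reducibly on $A/U$.}

Apart from the bound on $|U:Z|$ this is standard (compare \cite[\S1]{MW93}).
Let $U$ be a maximal abelian normal subgroup of $X$, and put $C=\cent XU$ and
$u=|U|$. Then $Z\le U$. The irreducible constituents of $\vhi_U$ are Galois
conjugate, so they are all faithful and $U$ is cyclic. Let $f$ be their number.
It is the order of the subgroup of $(\ZZ/u\ZZ)^\times$ generated by the squares
and by $17$. Since $X/C$ permutes these constituents semiregularly,
$|X:C|\le f$.

The number of squares in $(\ZZ/u\ZZ)^\times$ is $f_0=\prod_q f_q$, where $q$
runs over the maximal prime power divisors of $u$. Here $f_q=q/8$ for even $q$,
and $f_q=\frac12|(\ZZ/q\ZZ)^\times|$ for odd $q$. We have $q\le f_q^2$ for all
odd $q\ne3,5$. Thus $u/8\le f_0^2$ if $u$ is prime to $15$. Otherwise
$u/8\le\frac{15}4f_0^2$ and $f=2f_0$, because $17$ is a non-square modulo $3$
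and modulo~$5$. In both cases $|U:Z|\le f^2$.

Now choose $A/U$ maximal among the abelian normal subgroups of $X/U$ contained
in $C/U$. If $U\le M\le A$ and $M$ is normal in $X$, then $\bZ(M)=U$ by the
choice of $U$. In other words,
\begin{equation}   \label{eq:nondeg}
 \text{every $X$-invariant subgroup of $A/U$ is non-degenerate}
\end{equation}
for the commutator pairing $A/U\times A/U\to U$. If a Sylow subgroup of $A/U$
had exponent $r^k$ with $r$ prime and $k\ge2$, its $r^{k-1}$th powers would
form a non-trivial totally isotropic invariant subgroup. So $A/U$ has
square-free exponent. By taking orthogonal complements we see that it is
completely reducible for $X$, and hence for $C$.

Each faithful character of $U$ is fully ramified in $A$. So $|A:U|=e^2$, where
$e$ divides the common multiplicity $n/f$ of the constituents of $\vhi_U$.
Next, $\cent XA=U$, since otherwise an abelian chief factor
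$M/U\le\cent XA/U$ could be used to enlarge $A/U$. Finally, suppose that
$g\in C$ centralises $A/U$. Then $a\mapsto[a,g]$ is a homomorphism $A/U\to U$,
and by non-degeneracy it is also induced by an element of $A$. Thus
$g\in A\cent XA=A$, and $S$ is faithful on $A/U$. Note that $S$ preserves the
pairing.
\medskip

\noindent
\textit{Step 3: We have $U=Z$, $C=X$ and $n=e\in\{2,4,8\}$.}

If $e=1$, then Steps 1 and 2 give $17^{f/2}<2f^3$, which holds for no positive
integer~$f$. So $e\ge2$. By the P\'alfy--Wolf theorem \cite[Thm~3.5]{MW93}, a
solvable group acting faithfully and completely reducibly on a non-zero finite
vector space $M$ has order at most $|M|^{9/4}/2$. Applying this to the Sylow
subgroups of $A/U$ we get $2|S|\le e^{9/2}$, and therefore
$$17^{ef}\le17^n<f^6e^{13}.$$
As $17^m>m^{13}$ for $m\ge12$, we have $ef\le11$. Among the eight such pairs
with $e,f\ge2$, only $(e,f)=(2,2)$ and $(3,2)$ satisfy the inequality.

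If $f=2$ then $|U:Z|\le3$, because there are four square units modulo $32$.
Since $S\le\SL_2(e)$ for $e=2,3$, we obtain $2|\bar X|\le288<17^2$ and
$2|\bar X|\le2592<17^3$ respectively, against Step~1. So $f=1$, whence $U=Z$
and $C=X$. The pairing now takes values in $Z$, so $e$ is a power of $2$ and
$e\in\{2,4,8\}$. For these values $17^{2e}>e^{13}$, and thus $n=e$.

From now on we write $\bar A=A/Z$. This is a symplectic space over $\FF_2$. We
have $\oh2S=1$ by complete reducibility, and $S\ne1$ by \eqref{eq:nondeg}. So
$\bF(S)$ is non-trivial of odd order. We will use the following remark: if a
cyclic $2$-subgroup of $\bar X$ has two eigenspaces of dimension $n/2$, then
these are also the eigenspaces of its involution.
\medskip

\noindent
\textit{Step 4: We have $n\ne4$.}

Let $n=4$. Then $W$ has $5220$ one-dimensional subspaces, which we call lines.
The small eigenspaces of one element contain at most $36$ lines, and at most
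$20$ unless there are two of dimension $2$. As $S\le\Symp_4(2)\cong\fS_6$, the
group $\bF(S)$ has order $3$, $5$ or $9$. So $S$ lies in a Frobenius group of
order $20$ or in the Sylow $3$-normaliser $\Symp_2(2)\wr\sfC_2$.

In the first case, at most $6\cdot16-1=95$ non-trivial elements of $\bar X$
have an image of order at most $2$ in $S$. There are at most $160$ further
non-trivial $2$-elements, and they generate at most $80$ cyclic subgroups. By
the remark above, the number of non-generic lines is at most
$95\cdot36+80\cdot20=5020$, a contradiction.

In the second case, $A$ is a central product of two subgroups $A_1,A_2$ with
$|A_i:Z|=4$ that are permuted by $X$. Squaring induces an $X$-invariant
homomorphism $\bar A\to Z/Z^2$, whose kernel cannot have index $2$ by
\eqref{eq:nondeg}. Hence the non-central elements of $A_i$ with square $-1$
generate a quaternion group $Q_i\cong\sfQ_8$, and $A_i=ZQ_i$. Since
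$\cent XA=Z$, conjugation embeds $\bar X$ into
$\Aut(\sfQ_8)\wr\sfC_2\cong\fS_4\wr\sfC_2$. This group has $99$ involutions in
its base group and $24$ outside.

Every involution of $\Aut(\sfQ_8)$ sends some element to its negative. So if
$gZ$ is an involution in the base group, then $gag^{-1}=-a$ for some $a\in A$.
This $a$ interchanges the eigenspaces of $g$ for $\nu$ and $-\nu$, so all
eigenspaces of $g$ are small. Now every non-trivial $2$-element of $\bar X$
either has such an involution as a power, or is one of the other $24$
involutions. Thus there are at most $123\cdot36=4428$ non-generic lines, again
a contradiction.
\medskip

\noindent
\textit{Step 5: We have $n\ne8$.}

Let $n=8$. We first show that $|S|\le1296$. The group $\Symp_6(2)$ has order
$2^9\cdot3^4\cdot5\cdot7$, and the normalisers of its Sylow $5$- and
$7$-subgroups have orders $120$ and $42$ (see \cite{Atlas}). So we may assume
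that $\bF(S)$ lies in the Sylow $3$-subgroup $\sfC_3\wr\sfC_3$. If $\bF(S)$ is
the base group, then $S\le\Symp_2(2)\wr\fS_3$, which has order $1296$. All
other subgroups of $\sfC_3\wr\sfC_3$ are generated by two elements. As
$S/\bF(S)$ acts faithfully on the Frattini quotient of $\bF(S)$, it then embeds
into $\GL_2(3)$, and $|S|$ divides $2^4\cdot3^4=1296$.

So $|\bar X|\le82944$. The coset of $\bar A$ corresponding to $s\in S$ contains
at most $|\cent{\bar A}s|$ involutions. This number is $64$ for $s=1$, it is
$32$ if $s$ is one of the $63$ transvections of $\Symp_6(2)$, and it is at most
$16$ otherwise. Hence the number $i$ of involutions of $\bar X$ satisfies
$i\le16\cdot1296+16\cdot63+48=21792$.

Put $r=17^4-1$. The small eigenspaces of an involution contain at most $2r$
non-zero vectors. By the remark in Step~3, a cyclic $2$-subgroup of order at
least $4$ contributes at most $(17^4-1)+(17^3-1)+16<1.06\,r$ further
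non-generic vectors, and it has at least two generators. So the number of
non-generic non-zero vectors is at most
$$\big(2i+0.53(|\bar X|-i)\big)\,r<76000\,r.$$
But $W$ has $83522\,r$ non-zero vectors, a contradiction.
\medskip

\noindent
\textit{Final step:}
We are left with $n=2$. By \eqref{eq:nondeg}, $S$ is irreducible on the
four-group $\bar A$, so $\bar X\cong\fA_4$ or $\fS_4$. The three involutions of
$\fA_4$ fix at most six of the $18$ lines of $W$. Hence $\bar X\cong\fS_4$.
\end{proof}

\section{On semi-rational groups and Theorem A}   \label{sec:17}

We now answer Question~\ref{que:17}, keeping the notation $\FF$, $\zeta$, $Z$
and $\cT$. The passage to a semi-inertia subgroup in Step~1 below is in the
spirit of the reductions in \cite{Far86,Ten12}. Together with
\cite[Thm~2]{CD10}, the following gives Theorem~A.

\begin{thm}   \label{thm:17}
 Let $G$ be a solvable semi-rational group. Then $17\nmid|G|$.
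\end{thm}

\begin{proof}
Let $G$ be a counterexample of minimal order and $V$ a minimal normal subgroup.
Quotients of semi-rational groups are semi-rational, so $V$ is a Sylow
$17$-subgroup of $G$. Thus $G=V\rtimes H$ for a $17'$-group $H$, and $V$ is an
irreducible $\FF H$-module. It is faithful by minimality.

Put $\tilde H=HZ\le\GL(V)$. For $h\in H$ the group $I(h)$ contains all squares,
and $\cT$ acts trivially on $\QQ_8$. So the Brauer character of $\tilde H$ on
$V$ is $\cT$-invariant. Choose a subspace $W$ of $V$ of smallest dimension $n$
with the following two properties: $V$ is the direct sum of the distinct
$\tilde H$-translates of $W$, and the Brauer character $\vhi$ afforded by $W$
for its stabiliser $K$ in $\tilde H$ is $\cT$-invariant. Let $X$ be the image
of $K$ in $\GL(W)$. Then $X$ is irreducible and contains $Z$.
\medskip

\noindent
\textit{Step 1: The group $X$ satisfies the hypotheses of
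Proposition~\ref{prop:generic}.}

Let $N$ be an abelian normal subgroup of $X$, and let $\cO$ be a $\cT$-orbit of
irreducible constituents of $\vhi_N$. Since $\cO$ is stable under $17$th
powers, the sum of the corresponding weight spaces of $N$ in
$\bar\FF\otimes W$ is spanned by a subspace $W_\cO$ of $W$. Then
$W=\bigoplus_\cO W_\cO$, and $X$ permutes the summands transitively. The
stabiliser $X^*$ of $W_\cO$ is the semi-inertia subgroup, with respect to
$\cT$, of any member of $\cO$. Its character on $W_\cO$ is the part of
$\vhi_{X^*}$ lying over $\cO$, so it is $\cT$-invariant. By the choice of $W$
we get $W_\cO=W$, as required.
\medskip

\noindent
\textit{Step 2: There is no generic vector in $W$.}

Suppose that $w\in W$ is generic. We claim that no $g\in X$ multiplies $w$ by a
non-square $\nu$. Otherwise the $2$-part of $g$ does so too, and $\nu$ has
multiplicity greater than $n/2$ as its eigenvalue. By \eqref{eq:nine} the same
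holds for $\nu^9=-\nu$, which is impossible.

Write $V=W_1\oplus\dots\oplus W_m$ with $W_i=g_iW$, where $g_i\in\tilde H$ and
$g_1=1$. Consider the vector
$$v=3w+g_2w+\dots+g_mw.$$
By Lemma~\ref{lem:semirational}(a) there is $h\in H$ with $hv=\zeta v$, and we
may replace $h$ by its $2$-part. If $hW_1=W_i$ with $i\ne1$, then
$g_i^{-1}h\in K$ multiplies $w$ by the non-square $\zeta/3$, against the claim.
So $h$ stabilises $W_1$.

Let $j$ be an odd integer with $j\not\equiv1\pmod8$. Let $V'$ be the sum of the
summands in the $\langle h\rangle$-orbit of some $W_i$, and let $\ell$ be the
length of this orbit. For $\nu\in\FF^\times$, projection onto $W_i$ identifies
the $\nu$-eigenspace of $h$ on $V'$ with the $\nu^\ell$-eigenspace of $h^\ell$
on $W_i$. Now $h^\ell$ multiplies $g_iw$ by $\zeta^\ell$. Since $w$ is generic,
$\zeta^\ell$ has multiplicity greater than $n/2$ on $W_i$. Hence the
multiplicity of $\zeta$ for $h$ on $V'$ is at least that of $\zeta^j$, and it
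is strictly larger if $\ell=1$. As $W_1$ forms an orbit of length one, we
conclude that
$$\dim\ker(h-\zeta)>\dim\ker(h-\zeta^j)$$
on $V$. But $\ker(h-\zeta)\subseteq\ker(h^j-\zeta^j)$, so $h^j$ is not
conjugate to $h$. The order of $h$ is divisible by $8$, and thus $I(h)$ has
index at least~$4$. This contradicts the semi-rationality of $H$.
\medskip

\noindent
\textit{Final step:}
By Proposition~\ref{prop:generic} we have $n=2$ and $X/Z\cong\fS_4$. Let
$b\in X$ have order $4$ modulo $Z$. The ratio of its two eigenvalues has order
$4$, so $\nu\mapsto\nu^9$ cannot interchange them. By \eqref{eq:nine} both lie
in $Z$, and after multiplying by an element of $Z$ we may assume that
$b=\operatorname{diag}(\zeta,\zeta^{-1})$. Then
$O=X'\langle b\rangle\le\SL(W)$ satisfies $X=OZ$ and $O/\{\pm1\}\cong\fS_4$.
The elements of $O$ have order dividing $6$ or $8$. So no element of $X$ has a
non-square of $\FF$ as an eigenvalue.

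Let $X_0$ be the image of $H\cap K$ in $X$, and $Z_0=X_0\cap Z$. Then $X=X_0Z$
and $X'\le X_0$. An element of $H$ having an eigenvector in $W$ lies in $K$.
So Lemma~\ref{lem:semirational} shows that every non-zero $w\in W$ is
multiplied by $\zeta$ by some element of $X_0$, and that $\cent{X_0}w$ is
rational.

Choose $\al\in Z$ with $\al b\in X_0$, and $b'\in X'b$ mapping to a
transposition in $\fS_4$. Then $\al b'\in X_0$, and $b'$ has eigenvalues
$\zeta^{\pm2}$. Take non-zero $w,w'\in W$ with $bw=\zeta w$ and
$b'w'=\zeta^2w'$. Stabilisers of lines in $X/Z$ are cyclic, and $b,b'$ generate
maximal cyclic subgroups of $X/Z$. Hence the stabilisers in $X_0$ of $\FF w$
and $\FF w'$ are
$$Z_0\langle\al b\rangle\qquad\text{and}\qquad Z_0\langle\al b'\rangle.$$
If $Z_0=Z$, then the abelian group $\cent{X_0}w$ contains the element
$\zeta^{-1}b$ of order $4$, and so it is not rational. Therefore $|Z_0|\le4$.
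But one of $\al\zeta$ and $\al\zeta^2$ has order at most $4$. So one of $w$ and
$w'$ is not multiplied by $\zeta$ by any element of $X_0$. This contradiction
completes the proof.
\end{proof}

\section{On the Sylow subgroups of cut groups}   \label{sec:cut}

In this section we prove Theorems B and C. Throughout, $p$ is an odd prime and
$\si$ is as in Section~\ref{sec:prelim}.

Let $E$ be the $\FF_p$-vector space with basis $e_i$, $i\in\ZZ/p\ZZ$. We write
$x_i$ for the coordinates of $x\in E$, and $\mathbf1=\sum_ie_i$. For
$a\in\ZZ/p^2\ZZ$ let $\bar a$ be its image in $\FF_p$. Consider the abelian
group
$$M=\Big\{(a,u,x,y)\in\ZZ/p^2\ZZ\times E\times E\times E\ \Big|\
  \sum_iu_i=\bar a\Big\}$$
of order $p^{3p+1}$. Fix a generator $\gamma$ of $\FF_p^\times$. We define
automorphisms $k_i,l_i,t_i$ and $c$ of $M$ as follows, where entries that are
not mentioned stay unchanged:
\begin{align*}
 k_i&:\quad a\mapsto(1+p)a,\quad y_i\mapsto y_i+x_i;\\
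 l_i&:\quad u\mapsto u+x_i(e_i-e_{i+1});\\
 t_i&:\quad x_i\mapsto\gamma x_i,\quad y_i\mapsto\gamma y_i;\\
 c&:\quad a\mapsto(1+p)a,\quad
   \text{and $e_j\mapsto e_{j+1}$ for all $j$ in each of $u,x,y$.}
\end{align*}
We have $k_i^p=l_i^p=t_i^{p-1}=c^p=1$ and $t_i^{-1}l_it_i=l_i^\gamma$. All
other pairs among the $k_i,l_i,t_i$ commute, and $g\mapsto cgc^{-1}$ raises
their indices by one. So these maps define an action on $M$ of
$$H=\big(\sfC_p\times\AGL_1(p)\big)\wr\sfC_p.$$
The base group $B=\langle k_i,l_i,t_i\mid i\in\ZZ/p\ZZ\rangle$ has exponent
$p(p-1)$, and the $k_i$ lie in its centre. The subgroup
$R=\langle k_i,l_i,c\mid i\in\ZZ/p\ZZ\rangle\cong\sfC_p^2\wr\sfC_p$ is a Sylow
$p$-subgroup of $H$.

Let $V=\Irr(M)$ with the dual action, so that $\Irr(V)$ is identified with $M$
as an $H$-module. Then $\si$ acts on $\Irr(V)$ by
$$(a,u,x,y)^\si=((1+p)a,u,x,y).$$

\begin{thm}   \label{thm:example}
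 Let $G=V\rtimes H$ be as above, a solvable group of order $p^{5p+2}(p-1)^p$,
 and let $P=V\rtimes R\in\Syl_p(G)$.
 \begin{enumerate}[\rm(a)]
  \item All characters of $G$ have values in $\QQ_{p(p-1)}$.
  \item There is $\psi\in\Irr(P)$ with $\QQ(\psi)=\QQ_{p^2}$.
 \end{enumerate}
\end{thm}

\begin{proof}
The Hall $p'$-subgroups of $G$ have exponent $p-1$, so for (a) we have to show
that $\si$ fixes all of $\Irr(G)$. Let $\la=(a,u,x,y)\in\Irr(V)$. By
Proposition~\ref{prop:criterion}(b), it suffices to show that $\si$ fixes all
of $\Irr(H_\la)$, and that $\la^\si={}^h\la$ for some $h\in\cent H{H_\la}$.
Replacing $\la$ by a conjugate under the $k_i$ and $t_i$, we may assume that
$$(x_i,y_i)\in\{(1,0),(0,1),(0,0)\}\qquad\text{for all }i.$$

\noindent
\textit{Case 1: $x_j=0$ for some $j$, and $H_\la\le B$.}

Here $h=k_j$ sends $\la$ to $\la^\si$ and centralises $H_\la$. The exponent of
$H_\la$ divides $p(p-1)$, so $\si$ fixes its characters.
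\medskip

\noindent
\textit{Case 2: $x_j=0$ for some $j$, and $H_\la\not\le B$.}

Now $\la$ is fixed by an element of $Bc$. Since $B$ preserves the support of
$x$, this support is $c$-invariant, and so $x=0$. On tuples with $x=0$, the
group $B$ fixes $u$ and preserves the support of $y$. Hence $u$ is a multiple
of $\mathbf1$, and $y\in\{0,\mathbf1\}$. In particular $\bar a=\sum_iu_i=0$. So
$\la^\si=\la$, and we take $h=1$. Moreover, $H_\la=H$ if $y=0$, and $H_\la=R$
if $y=\mathbf1$. In both cases $\si$ fixes all of $\Irr(H_\la)$ by
Lemma~\ref{lem:closure}(b).
\medskip

\noindent
\textit{Case 3: $x=\mathbf1$ and $y=0$.}

The vectors $e_i-e_{i+1}$ span the space of vectors with coordinate sum zero.
After conjugating by the $l_i$, we may therefore assume that $u=\bar ae_0$. Up
to scalars, the only linear relation among the $e_i-e_{i+1}$ is that their sum
vanishes. So the stabiliser of $(u,x,y)$ in $B$ is generated by
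$z=\prod_il_i$. The element $h=l_0^{\bar a}c$ also fixes $(u,x,y)$. It commutes
with $z$ and sends $\la$ to $\la^\si$. Thus the stabiliser of $(u,x,y)$ in $H$
is the abelian group $\langle z,h\rangle$ of order $p^2$. If $\bar a\ne0$, then
$h$ moves $\la$ and $H_\la=\langle z\rangle$. If $\bar a=0$, then $h=c$ and
$H_\la=\langle z\rangle\times\langle c\rangle$. In both cases $H_\la$ has
exponent $p$ and is centralised by $h$. This completes the proof of (a).
\medskip

For (b), let $x=\mathbf1+e_0$ and $\mu=(1,e_0,x,0)\in\Irr(V)$, a character of
order $p^2$. Suppose that $g\in R$ sends $\mu$ to $j\mu$ for an integer $j$
prime to $p$, and write $g=\big(\prod_ik_i^{\al_i}l_i^{\be_i}\big)c^r$ with
exponents in $\FF_p$. Comparing the third entries gives $c^rx=jx$. As $c^p=1$,
this forces $j\equiv1\pmod p$, and then $r=0$. Comparing the fourth entries now
gives $\al_ix_i=0$ for all $i$. All $x_i$ are non-zero, so all $\al_i$ vanish.
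Then $g$ fixes the first entry, whence $j\equiv1\pmod{p^2}$.

So no two distinct Galois conjugates of $\mu$ are $R$-conjugate. By
Proposition~\ref{prop:criterion}(a) applied to $P$, a Galois automorphism fixes
$\psi=\hat\mu^P\in\Irr(P)$ if and only if it fixes $\mu$. Hence
$\QQ(\psi)=\QQ(\mu)=\QQ_{p^2}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $p=3$ in Theorem~\ref{thm:example}. Let $G_0$ be the kernel of the
homomorphism $G\to\{\pm1\}$ that is trivial on $P$ and sends every $t_i$ to
$-1$. Then $|G_0|=2^2\cdot3^{17}$. The quotient of $G_0$ by the normal
$3$-subgroup $V(B\cap R)$ is isomorphic to
$\langle t_0t_1,t_1t_2,c\rangle\cong\fA_4$. By Lemma~\ref{lem:closure}(a), all
characters of $G_0$ are fixed by $\si$. Its Sylow $2$-subgroups have exponent
$2$, so these characters have values in $\QQ_6=\QQ(\sqrt{-3})$, and $G_0$ is
cut. Its Sylow $3$-subgroup $P$ has an irreducible character with field of
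values $\QQ_9$.
\end{proof}

The field in Theorem~\ref{thm:example}(b) is as large as the normal structure
of the group allows. This follows from the next observation, whose case $e=0$,
$p=3$ recovers the result of \cite{BCJM21} on groups of $3$-length one.

\begin{prop}   \label{prop:bound}
 Let $G$ be a finite group such that $\si$ fixes all of $\Irr(G)$, and let
 $P\in\Syl_p(G)$. If the Sylow $p$-subgroups of $G/\oh{p',p}G$ have exponent
 $p^e$, then all characters of $P$ have values in $\QQ_{p^{e+1}}$.
\end{prop}

\begin{proof}
We may assume that $\oh{p'}G=1$. Let $x\in P$. Some $g\in G$ conjugates $x$ to
$x^{1+p}$. This automorphism of $\langle x\rangle$ has $p$-power order, so we
may take $g$ to be a $p$-element. Then $g^{p^e}\in\oh pG\le P$. Thus
$\si^{p^e}$ fixes all characters of $P$, and the claim follows.
\end{proof}

Since $\QQ_4$ and $\QQ_6$ are imaginary quadratic and $\sfC_p\wr\sfC_p$ has
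exponent $p^2$, Theorem~C is a special case of our last result.

\begin{thm}   \label{thm:exponent}
 For every odd prime $p$ there is a supersolvable group $G$ with
 $\oh pG\cong\sfC_p\wr\sfC_p$, all of whose characters have values in
 $\QQ_{p-1}$.
\end{thm}

\begin{proof}
Let $V$ now be the space of all functions $\FF_p\to\FF_p$. Let $L=\AGL_1(p)$
act on $V$ by permuting the arguments, and let $Y=\FF_p^\times$ act by scalars.
Put $H=L\times Y$ and $G=V\rtimes H$. If $T\le L$ is the group of translations,
then $VT\cong\sfC_p\wr\sfC_p$ is a normal Sylow $p$-subgroup of $G$. The
quotient $G/VT$ is abelian of exponent $p-1$, so $G$ is supersolvable. It also
follows that we only need to prove that every $\tau\in\Gal(\QQ^\ab/\QQ)$ fixing
the $p'$-roots of unity fixes all of $\Irr(G)$.

Let $\la\in\Irr(V)$. Then $\la^\tau={}^h\la$ for some $h\in Y\le\bZ(H)$. By
Proposition~\ref{prop:criterion}(b), it remains to see that $\tau$ fixes all of
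$\Irr(H_\la)$. This is clear if $H_\la$ is a $p'$-group. Otherwise
$T\le H_\la$, so $\la$ is trivial on $[V,T]$, the space of functions whose
values sum to zero. Then $\la$ is $L$-invariant and $H_\la=L\times Y_\la$. The
irreducible characters of $L$ are $p-1$ linear characters of order dividing
$p-1$ and one rational character of degree $p-1$. All of them are fixed by
$\tau$, and so are the characters of the $p'$-group $Y_\la$.
\end{proof}

We end with two points that our constructions leave open. We do not know
whether the fields of values of the Sylow $3$-subgroups of cut groups have
bounded degree, nor whether the exponents of $\oh5G$ and $\oh7G$ are bounded as
$G$ runs over the solvable cut groups.

\end{document}
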